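\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\title{Instrument indeterminacy without re-measurement:\\
optimal shot counts for destructive detectors}
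\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The instrument indeterminacy $\Ind_\rho(A)=4\Tr\bigl(\rho(A-A^2)\bigr)$ can be
estimated by repeating a Lüders measurement. That method is biased for other
instruments and unavailable for destructive detectors. We determine the cost of
estimating $\Ind_\rho$ to error $\eps$ in dimension $d$ from outcomes alone. For
every state, the optimal number of parallel shots is
$\Theta(d/\eps+d\Tr\rho^2/\eps^2)$. It is attained by an unbiased estimator that
needs no description of the state or the detector and works for any number of
outcomes. For adaptive protocols with unlimited quantum memory and small fixed
$\eps$, the optimum is $\Theta(d)$ for pure states and $\Theta(d/\sqrt{\log d})$
for the maximally mixed state. The last result settles the dimension dependence of
estimating the sharpness of a measurement, for which the best known lower bound was
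$\Omega(\sqrt d)$. It also shows that adaptivity beats every parallel protocol for
this task, by a factor of order $\sqrt{\log d}$.
\end{abstract}

\section{Introduction}

The uncertainty of a measurement outcome has a part due to the state and a part due
to the unsharpness of the effects~\cite{massar}. Otero~\cite{otero} calls the second
part the instrument indeterminacy and shows that it is twice the probability that
two successive Lüders measurements disagree. This gives an estimator with
$O(\eps^{-2})$ shots that uses no description of the state or the effect. The
identity fails for general instruments. For destructive detectors,
\cite{otero} falls back on tomography, which requires a known state, and compares
the two methods by simulation on a qubit.

Liu, Ye, Cai and Eisert~\cite{liu} study the same quantity at $\rho=I/d$ under the
name sharpness. They also estimate it by measuring twice, and they prove that
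$\Omega(\sqrt d)$ shots are needed if only outcomes are available; their hard
detector has $d$ outcomes. In the other direction, tomography of a binary POVM takes
$O(d^2/\eps^2)$ shots~\cite{mele}. At $\rho=I/d$ one can do better by applying the
swap statistics of~\cite{bow} to the Choi state, which gives $O(d)$ shots at fixed
error. Adaptive lower bounds linear in $d$ are known for testing channels in diamond
distance~\cite{rosenthal,ghosh}, but they do not address this problem. The hard
channels of~\cite{ghosh}, for instance, are nontrivial along one random direction
only, which changes $\Ind_\rho$ by $O(1/d)$ on average.

\begin{table}[ht]
\centering
\caption{Shots needed from outcomes alone, at small fixed error.}
\label{tab:summary}
\begin{tabular}{llll}
\toprule
Protocol & State & From earlier work & This work\\
\midrule
Parallel & arbitrary & $O(d^2)$ & $\Theta(d)$, with the optimal $\eps$-dependence\\
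Adaptive & pure & $O(d^2)$ & $\Theta(d)$\\
Adaptive & $I/d$ & $\Omega(\sqrt d)$ and $O(d)$ & $\Theta(d/\sqrt{\log d})$\\
\bottomrule
\end{tabular}
\end{table}

We close these gaps (Table~\ref{tab:summary}). The new results are: (i) an unbiased
estimator for an unknown state and an unknown detector, valid for every instrument;
(ii) a proof that no parallel protocol improves on it by more than a constant
factor, for any state; (iii) lower bounds against all adaptive protocols, which hold
already for two outcomes; and (iv) an adaptive protocol that meets the lower bound
at $\rho=I/d$.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the main
theorem and proves (i)--(iii), and Section~\ref{sec:adaptive} proves (iv). Examples,
limitations and open questions follow in
Sections~\ref{sec:examples}--\ref{sec:conclusions}.

\section{Preliminaries and notation}\label{sec:prelim}

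A detector on $\mathcal H=\C^d$, $d\ge2$, is a POVM $M=\{M_k\}_{k=1}^m$ with
$m\ge2$. Its indeterminacy~\cite{otero} is
\[
\Ind_\rho(M)=\frac{m}{m-1}\bigl(1-\Sh_\rho(M)\bigr),\qquad
\Sh_\rho(M)=\sum_k\Tr(\rho M_k^2),
\]
and $\Sh_{I/d}$ is the sharpness of~\cite{liu}. We write a binary detector as
$M_s=(I+sZ)/2$, $s=\pm1$, and call it $Z$. Then $\Ind_\rho=1-\Tr(\rho Z^2)$, and
$Z=0$ is a fair coin. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is
$\|\cdot\|_2$, and $S_{ij}$ swaps systems $i$ and $j$. Logarithms are natural, and
$c,C$ are positive absolute constants that may change from line to line.

\paragraph{Protocols.} A shot consumes one system and returns its outcome. An
\emph{adaptive} protocol may perform any quantum operation between shots. A
\emph{parallel} protocol prepares all its inputs, possibly entangled with a memory,
before the first shot. Let $N_{\rm ad}(\rho,\eps)$ and $N_{\rm par}(\rho,\eps)$ be
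the least numbers of shots that estimate $\Ind_\rho(M)$ within $\eps$, with
probability at least $2/3$, for every $m$-outcome $M$, when $\rho$ is known. It is
enough to prove lower bounds for $m=2$, because appending zero effects multiplies
$\Ind_\rho$ by a known factor in $[\frac12,1]$.

Purify all operations of a protocol for binary detectors. For $s\in\{\pm1\}^N$, run
it with the prescribed answers $s$, setting the inputs $Q_1,\dots,Q_N$ aside
unmeasured. This gives a unit vector $\Psi_s$ on the inputs and the memory. The
record $s$ and the final output $o$ have probability
\begin{equation}\label{eq:tester}
\bra{\Psi_s}M_{s_1}\otimes\dots\otimes M_{s_N}\otimes E_{s,o}\ket{\Psi_s},
\end{equation}
where $\{E_{s,o}\}_o$ is a POVM on the memory. The reduced states $\omega_s$ of the
inputs are \emph{causal}: for each $j$, the marginal on $Q_1\cdots Q_j$ depends only
on $s_{<j}=(s_1,\dots,s_{j-1})$. For a parallel protocol, $\omega_s$ does not depend
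on $s$.

\paragraph{Results used.} Besides textbook facts we need the following.
\begin{enumerate}
\item[(R1)] \emph{Random purification}~\cite{twz}; see also~\cite{pstw}. For all $n$
and $p$ there is a channel that maps $\eta^{\otimes n}$, for every state $\eta$ on
$\C^p$, to $\E_U\proj{\psi_U}^{\otimes n}$. Here
$\ket{\psi_U}=(\sqrt\eta\otimes U)\sum_x\ket{x,x}$ and $U$ is Haar distributed.
\item[(R2)] \emph{Jucys' identity}~\cite{jucys}. The operators
$J_t=\sum_{i<t}S_{it}$ commute, and $\prod_{t\le N}(z+J_t)=\sum_\pi z^{\#\pi}\pi$.
The sum is over permutations of $N$ systems, and $\#\pi$ counts cycles.
\item[(R3)] \emph{Concentration}~\cite{meckes}. If $f:U(r)\to\mathbb R$ is
$L$-Lipschitz for $\|\cdot\|_2$, then $\Pr(|f-\E f|\ge x)\le2e^{-crx^2/L^2}$ under
Haar measure.
\end{enumerate}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute $\eps_0>0$ such that the following hold for $\eps\le\eps_0$.
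\begin{enumerate}
\item For every $\rho$ and $m$,
$N_{\rm par}(\rho,\eps)=\Theta\bigl(d/\eps+d\Tr\rho^2/\eps^2\bigr)$. The estimator
that attains this uses only copies of $\rho$.
\item For every $\rho$ and $m$,
$N_{\rm ad}(\rho,\eps)=\Omega\bigl(d/(\eps\sqrt{\log d})\bigr)$. For pure $\rho$,
$N_{\rm ad}(\rho,\eps)=\Omega(d/\eps)$.
\item For $m=2$ and $d\ge d_0(\eps)$,
$N_{\rm ad}(I/d,\eps)=\Theta\bigl(d/(\eps\sqrt{\log d})\bigr)$.
\end{enumerate}
These implied constants are absolute. For arbitrary $m$,
$N_{\rm ad}(I/d,\eps)=\Theta(d/\sqrt{\log d})$, with constants that depend only on
$\eps$.
\end{theorem}

Part 1 follows from Propositions~\ref{prop:est} and~\ref{prop:purity} and
Corollary~\ref{cor:lower}. Part 2 follows from Corollary~\ref{cor:lower} and
Proposition~\ref{prop:pure}. The remaining upper bounds are
Proposition~\ref{prop:zoom} and Corollary~\ref{cor:m}.

\subsection{An estimator for every instrument}

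Add a flag qubit and consider the state
\[
\chi=\tfrac12\,\rho\otimes\proj0+\tfrac12\,(I/d)\otimes\proj1 .
\]
Prepare $N\ge2$ copies of $\chi$, which takes at most $N$ copies of $\rho$, and
apply (R1). In copy $i$, send $\mathcal H$ to the detector, obtaining $k_i$, and
measure $\sigma_x$ on the flag, obtaining $e_i=\pm1$. Then measure, on the purifying
registers, the observable
\[
W=2d\binom N2^{-1}\sum_{i<j}h_{ij},\qquad h_{ij}=\delta_{k_ik_j}\,e_ie_j\,S_{ij}.
\]

\begin{proposition}\label{prop:est}
For every state and every POVM,
\[
\E W=\Sh_\rho(M),\qquad \Var W\le\frac{4d\Tr\rho^2}{N}+\frac{8d^2}{N(N-1)} .
\]
Hence $\hat\Ind=\frac m{m-1}(1-W)$ is unbiased, and
$N=O(d/\eps+d\Tr\rho^2/\eps^2)$ shots suffice.
\end{proposition}

\begin{proof}
Given the unitary $U$ of (R1), the copies are independent. An effect $E$ on the
first half of $\psi_U$ leaves the second half in the unnormalized state
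$U(\sqrt\chi E\sqrt\chi)^TU^\dagger$. Since $W$ commutes with $U^{\otimes N}$, we
may take $U=I$. Put $\Gamma_k=\sqrt\chi(M_k\otimes\sigma_x)\sqrt\chi$ and
$\Lambda_k=\sqrt\chi(M_k\otimes I)\sqrt\chi$. In the flag basis,
\[
\Gamma_k^2=\frac1{4d}\bigl(\sqrt\rho M_k^2\sqrt\rho\oplus M_k\rho M_k\bigr),\qquad
\Lambda_k=\frac12\bigl(\sqrt\rho M_k\sqrt\rho\oplus M_k/d\bigr).
\]
Therefore $\langle h_{12}\rangle=\sum_k\Tr\Gamma_k^2=\Sh_\rho(M)/(2d)$, and
\[
\langle h_{12}h_{13}\rangle=\sum_k\Tr(\Lambda_k\Gamma_k^2)
=\frac1{8d}\sum_k\Bigl(\Tr(\rho M_k\rho M_k^2)+\frac{\Tr(\rho M_k^3)}d\Bigr)
\le\frac{\Tr\rho^2+1/d}{8d}\le\frac{\Tr\rho^2}{4d}.
\]
We used $\rho M_k\rho\ge0$, $M_k^2\le I$ and $\sum_kM_k=I$. Also $h_{12}^2\le I$,
and disjoint pairs are uncorrelated. Each pair shares exactly one index with
$2(N-2)$ others, so
\[
\Var W\le4d^2\binom N2^{-1}\Bigl(2(N-2)\frac{\Tr\rho^2}{4d}+1\Bigr).
\]
This gives the variance bound, and Chebyshev's inequality gives the shot count.
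\end{proof}

\begin{remark}[Earlier work]
Averaging swaps over all pairs is the method of~\cite{bow}. What is added here is
the purification of the flagged state $\chi$. It produces the cross term
$\Tr(\rho M_k(I/d)M_k)$ for an unknown $\rho$, and it suppresses
$\Tr(\rho M_k\rho M_k)$, whose fluctuations could dominate.
\end{remark}

\subsection{A random projector against a fair coin}

In a parallel protocol, $\sum_{i\le n}s_iS_{iF}$ has mean square $n$ when the signs
are random. We first show that choosing the last system $F$ adaptively can raise
this by at most a factor of order $\log d$.

\begin{lemma}\label{lem:causal}
Let $\omega_s$, $s\in\{\pm1\}^n$, be states of $d$-dimensional systems
$Q_1,\dots,Q_n,F$ that are causal on $Q_1\cdots Q_n$. For uniform $s$,
\[
\E\Tr\Bigl[\omega_s\Bigl(\sum_{i\le n}s_iS_{iF}\Bigr)^2\Bigr]\le19\,n\log d .
\]
\end{lemma}

\begin{proof}
Let $a\le n^2$ be the supremum of the left side over all such families with at most
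$n$ signs. Fix one of them and write $\|O\|_\omega^2=\E\Tr(\omega_sO^\dagger O)$.
Put
\[
Y_j=\sum_{i<j}s_iS_{iF},\qquad X_j=\sum_{i<j}s_iS_{ij},\qquad
H_j=Y_jS_{jF}+S_{jF}Y_j .
\]
Then $Y_{j+1}^2=Y_j^2+I+s_jH_j$ and $Y_jS_{jF}=S_{jF}X_j$. Averaging over
$s_{\ge j}$ and discarding systems gives causal families with $j-1$ signs, whose
last system is $F$ or $Q_j$. Hence $\|Y_j\|_\omega\le\sqrt a$ and
$\|X_j\|_\omega\le\sqrt a$, and so $\|H_j\|_\omega\le2\sqrt a$.

Regard $s$ as a classical register, and let
$\iota_j=\MI(s_j:F\mid Q_{\le j},s_{<j})$ be the conditional mutual information.
The chain rule, taken in the order $Q_1,s_1,Q_2,s_2,\dots$, and strong subadditivity
give
\[
\sum_j\iota_j\le\MI(F:Q,s)\le2\log d .
\]
By causality $s_j$ is independent of $(Q_{\le j},s_{<j})$, so
$\iota_j=\MI(s_j:F,Q_{\le j},s_{<j})$. The outcome $h$ of measuring $H_j$ is obtained
from $(F,Q_{\le j},s_{<j})$. Data processing and Pinsker's inequality then give
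$\E\bigl(\E[s_j\mid h]\bigr)^2\le2\iota_j$. By Cauchy--Schwarz,
\[
\E\,s_j\Tr(\omega_sH_j)=\E\,s_jh\le\sqrt{2\iota_j}\,\|H_j\|_\omega
\le2\sqrt{2a\iota_j}.
\]
Summing over $j$ and taking the supremum,
\[
a\le n+4\sqrt{an\log d}\le n+a/2+8n\log d .
\]
Thus $a\le2n+16n\log d\le19n\log d$.
\end{proof}

Let $D\ge d$ be even, and view $\mathcal H$ as a subspace of $\C^D$. Let $P_+$ be a
Haar-random projector of rank $D/2$, let $P_-=I-P_+$, and let $Z_D$ be the
compression of $P_+-P_-$ to $\mathcal H$.

\begin{proposition}\label{prop:urn}
Consider a protocol with $N\le D/4$ shots and a binary output. Let $\mathsf P_0$ be
the law of the output for $Z=0$, and $\mathsf P_1$ its law averaged over $Z=Z_D$.
Then
\[
\KL(\mathsf P_0\|\mathsf P_1)\le
\begin{cases}2N^2/D^2&\text{for parallel protocols,}\\
38N^2\log d/D^2&\text{for adaptive protocols.}\end{cases}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the averaged detector.} By Schur--Weyl duality,
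$T_s=\E\bigotimes_tP_{s_t}$ is a combination $\sum_\tau c_\tau\tau$ of permutations,
so $\Tr(T_s\pi^{-1})=\sum_\tau c_\tau D^{\#(\tau^{-1}\pi)}$. The same trace equals
$(D/2)^{\#\pi}$ if $s$ is constant on each cycle of $\pi$, and $0$ otherwise.
Multiply by $\pi$, sum over $\pi$, and apply (R2) to all positions and to the
positions of each sign. This gives
\[
T_s\prod_t(D+J_t)=\prod_t\Bigl(\frac D2+\sum_{i<t,\ s_i=s_t}S_{it}\Bigr)
=2^{-N}\prod_t(D+J_t+s_tX_t),\qquad X_t=\sum_{i<t}s_iS_{it}.
\]
The factors on the right commute with one another, and $\prod_t(D+J_t)$ commutes
with all permutations. Every factor $D+J_t$ or $D+J_t\pm X_t$ is at least $D/2$.
Permutations preserve $\mathcal H^{\otimes N}$, so
$L_s=\E\bigotimes_t(I+s_tZ_D)$ satisfies
\begin{equation}\label{eq:urn}
\log L_s=\sum_t\bigl[\log(D+J_t+s_tX_t)-\log(D+J_t)\bigr].
\end{equation}

\emph{Step 2: relative entropy.} By~\eqref{eq:tester} there are operators
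$F_{s,o}\ge0$ with $\sum_oF_{s,o}=\omega_s$ such that $(s,o)$ has probability
$2^{-N}\Tr F_{s,o}$ in the first case and $2^{-N}\Tr(F_{s,o}L_s)$ in the second.
Jensen's inequality in the state $F_{s,o}/\Tr F_{s,o}$, together with data
processing, gives
\[
\KL(\mathsf P_0\|\mathsf P_1)\le-\E_s\Tr(\omega_s\log L_s),
\]
with $s$ uniform. Term $t$ of~\eqref{eq:urn} acts on $Q_1\cdots Q_t$, whose state
$\omega^{(t)}$ depends only on $s_{<t}$. We can therefore average that term over
$s_t$. With $G=u+D+J_t$, the negative of the average is
\begin{align*}
\int_0^\infty\Bigl[\frac12\sum_\pm(G\pm X_t)^{-1}-G^{-1}\Bigr]du
&=\int_0^\infty G^{-1}X_t\Bigl[\frac12\sum_\pm(G\pm X_t)^{-1}\Bigr]X_tG^{-1}\,du\\
&\le\int_0^\infty\frac{G^{-1}X_t^2G^{-1}}{u+D/2}\,du .
\end{align*}
Suppose that, for all $t$ and $u$,
\begin{equation}\label{eq:goal}
\E\Tr\bigl(\omega^{(t)}G^{-1}X_t^2G^{-1}\bigr)\le a\,(u+D/2)^{-2}.
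\end{equation}
Integrating over $u$ and summing over $t$ then gives $\KL\le2Na/D^2$.

\emph{Step 3: proof of~\eqref{eq:goal}.} For a parallel protocol, $\omega^{(t)}$ and
$G$ do not depend on $s$, and $\E X_t^2=(t-1)I$. So~\eqref{eq:goal} holds with
$a=N$.

In general, average $\omega_s$ over conjugation by $U^{\otimes N}$, $U\in U(d)$.
This changes neither causality nor~\eqref{eq:goal}. Write the Hermitian contraction
$(u+D/2)G^{-1}$ as $(V+V^\dagger)/2$, where $V$ is a unitary function of $J_t$. The
operator $V$ commutes with $U^{\otimes t}$ and with all permutations of the first
$t-1$ systems. Hence the marginals of $V\omega^{(t)}V^\dagger$ and $\omega^{(t)}$ on
those systems are both combinations of permutations, and they have the same trace
against every permutation. They are therefore equal, and the same holds with
$V^\dagger$ in place of $V$. Lemma~\ref{lem:causal}, with $F=Q_t$, applies to both
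conjugated families. It bounds $\|X_tV\|_\omega^2$ and $\|X_tV^\dagger\|_\omega^2$
by $19N\log d$, and the triangle inequality gives~\eqref{eq:goal} with
$a=19N\log d$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\rho$ and all sufficiently small $\eps$,
$N_{\rm par}(\rho,\eps)\ge cd/\eps$ and
$N_{\rm ad}(\rho,\eps)\ge cd/(\eps\sqrt{\log d})$.
\end{corollary}

\begin{proof}
Let $D$ be the largest even integer not exceeding $(d-1)/(220\eps)$. For
$\eps\le10^{-3}$ we have $D>d$ and $D\ge cd/\eps$. For a unit vector
$\psi\in\mathcal H$, invariance gives $(P_+-P_-)\psi=z\psi+\sqrt{1-z^2}\,w$, with
$z$ real and $w$ uniform on the unit sphere of $\psi^\perp\subset\C^D$. Hence
$\|Z_D\psi\|^2\ge\beta$, where $\beta\sim\mathrm{Beta}(d-1,D-d)$ is the weight of
$w$ on $\mathcal H$. This is the law of the $(d-1)$-th smallest of $D-2$ uniform
variables, so
\[
\Pr(\beta\le4\eps)\le\binom{D-2}{d-1}(4\eps)^{d-1}
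\le\Bigl(\frac{4eD\eps}{d-1}\Bigr)^{d-1}\le\frac1{20}.
\]
If $\Tr(\rho Z_D^2)\le2\eps$, then the eigenvectors $\psi$ of $\rho$ with
$\|Z_D\psi\|^2\le4\eps$ carry weight at least $1/2$. By Markov's inequality this has
probability at most $1/10$.

The event $\hat\Ind\ge1-\eps$ thus has probability at least $2/3$ for the coin and
at most $1/3+1/10$ for $Z_D$. Pinsker's inequality gives $\KL>1/10$. Either $N>D/4$
or Proposition~\ref{prop:urn} applies, and both cases give the claim.
\end{proof}

\begin{remark}[Earlier work]
Step 1 is a Weingarten calculation~\cite{collins}; formula~\eqref{eq:urn} is an
operator version of Pólya's urn. Spreading a $\log d$ of information over many
systems by the chain rule is the idea behind the de Finetti theorems
of~\cite{brandao}. Here it is combined with the identity $Y_jS_{jF}=S_{jF}X_j$,
which bounds $a$ in terms of itself.
\end{remark}

\subsection{The cost of purity}

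\begin{proposition}\label{prop:purity}
If $\eps\le\Tr\rho^2/96$, then $N_{\rm par}(\rho,\eps)\ge cd\Tr\rho^2/\eps^2$.
\end{proposition}

For larger $\eps$ this quantity is $O(d/\eps)$, so Corollary~\ref{cor:lower} covers
the remaining range of Theorem~\ref{thm:main}(1).

\begin{proof}
Let $p=\Tr\rho^2$, and let $\bar\omega$ be the sum of the $N$ one-system marginals
of the input. For Haar-random $U$, the operator $Y=(U+U^\dagger)/2$ satisfies
$\E\,YOY=(\Tr O/2d)\,I$ for every $O$. The variable $\Tr(\rho^2Y^2)\in[0,p]$ has
mean $p/2$, so it is at least $p/4$ with probability at least $1/3$. By Markov's
inequality, $\Tr(\bar\omega Y\rho^2Y)\le2Np/d$ with probability at least $3/4$. Fix
a $Y$ with both properties, and put
\[
Z_x=Y/2+x(\rho Y+Y\rho),\qquad 0\le x\le x_1=12\eps/p\le1/8 .
\]
Then $\|Z_x\|\le3/4$, and
\[
\Tr(\rho Z_{x_1}^2)-\Tr(\rho Z_0^2)\ge\frac{x_1}2\Tr\bigl[(\rho Y+Y\rho)^2\bigr]
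\ge x_1\Tr(\rho^2Y^2)\ge3\eps .
\]
The protocol must therefore distinguish $Z_0$ from $Z_{x_1}$.

We use the freedom in the choice of Kraus operators, as in~\cite{fujiwara}. Solve
$K_s^\dagger\dot K_s=\frac s2\rho Y$ with $K_s(0)=\sqrt{(I+sZ_0)/2}$. Along the
solution $K_s^\dagger K_s=(I+sZ_x)/2\ge I/8$, so it exists on $[0,x_1]$. The
isometry $V_x=\sum_s\ket{s,s}\otimes K_s$ dilates the detector $Z_x$, and
\[
V_x^\dagger\dot V_x=0,\qquad
\dot V_x^\dagger\dot V_x=\frac14\sum_sY\rho\,(K_s^\dagger K_s)^{-1}\rho Y
\le4Y\rho^2Y .
\]
By the first identity, the $N$ terms in the derivative of $V_x^{\otimes N}\Psi$ are
orthogonal, where $\Psi$ is the purified input. Its squared speed is thus at most
$8Np/d$. The endpoints must be at distance at least $1/3$, so
$x_1\sqrt{8Np/d}\ge1/3$.
\end{proof}

For pure states, the logarithm in Corollary~\ref{cor:lower} can be removed.

\begin{proposition}\label{prop:pure}
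If $\rho$ is pure and $\eps\le1/3$, then $N_{\rm ad}(\rho,\eps)\ge(d-1)/(60\eps)$.
\end{proposition}

\begin{proof}
Let $\rho=\proj0$, and let $v\perp\ket0$ be uniform with $\|v\|^2=3\eps$. The
detector $Z=\ket0\bra v+\ket v\bra0$ has $\Ind_\rho=1-3\eps$. The operators
$K_s=I+s\ket0\bra v$ satisfy $K_s^\dagger K_s\ge I+sZ$. Define
\[
\Phi(v)=2^{-N/2}\sum_s\ket s\otimes(K_{s_1}\otimes\dots\otimes K_{s_N})\Psi_s .
\]
By~\eqref{eq:tester}, an event with effect $E$ on the record and the memory has
probability at most $\|\sqrt E\,\Phi(v)\|^2$, with equality at $v=0$. A correct
protocol therefore has $\|\Phi(v)-\Phi(0)\|\ge\sqrt{2/3}-\sqrt{1/3}$ for every $v$
on the sphere.

The vector $\Phi(v)$ is built by alternating isometries independent of $v$ with the
map $\ket{u_0}\otimes I+\ket{u_1}\otimes\ket0\bra v$, where $u_0,u_1$ are orthonormal
states of the new record bit. It is thus a polynomial in $\bar v$, and its
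homogeneous parts are orthogonal on average over $v$. Let $w_{t,n}$ be the mean
squared norm of the part of degree $n$ after $t$ shots.

A part of degree $n-1$ can be written $(\bra v^{\otimes(n-1)}\otimes I)\phi$, with
$\phi$ symmetric in its first $n-1$ factors. Moreover, $\E\proj v^{\otimes n}$ is
$(3\eps)^n/\binom{d+n-2}n$ times the symmetric projector. Applying one more $\bra v$
therefore multiplies the mean squared norm by at most $3\eps n/(d+n-2)$. Hence
\[
w_{t+1,n}\le w_{t,n}+\frac{3\eps n}{d-1}\,w_{t,n-1}.
\]
By induction, $w_{N,n}\le\binom Nn\,n!\,\bigl(\frac{3\eps}{d-1}\bigr)^n\le x^n$,
where $x=3\eps N/(d-1)$. If $x\le1/20$, then
\[
\E\|\Phi(v)-\Phi(0)\|^2\le\frac1{19}<\bigl(\sqrt{2/3}-\sqrt{1/3}\bigr)^2,
\]
which is a contradiction.
\end{proof}

\section{Adaptive estimation from finite shots}\label{sec:adaptive}

We now show that the logarithm cannot be removed at $\rho=I/d$. The protocol
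repeatedly halves a subspace, each time keeping a half on which the outcome $+1$ is
slightly more likely. With $n$ shots, one halving raises the bias by an amount of
order $\sqrt n\,\Tr Z^2/d^2$, whatever the current dimension. These gains add up over
order $\log d$ halvings, and the accumulated bias is then measured directly.

On inputs from a subspace, a binary detector acts as its compression to that
subspace. For a Hermitian $B$ on a space of dimension $r$, put
\[
\mu(B)=\Tr B/r,\qquad B^\circ=B-\mu(B)I,\qquad y(B)=\|B^\circ\|_2/\sqrt{r^2-1}.
\]

\begin{lemma}[One halving]\label{lem:stage}
There is an absolute $\gamma>0$ with the following property. Let $r$ be even and
$n\ge4r^2$. With $n$ shots of an unknown detector $B$ on $\C^r$ satisfying
$\|B\|\le r/\sqrt n$, one can select a subspace of dimension $r/2$ such that:
\begin{enumerate}
\item the compression $B'$ satisfies
$\E\mu(B')-\mu(B)=\gamma\sqrt n\,(1-r^{-2})\,y(B)^2+O(\sqrt n\,e^{-cr})$;
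\item the law of the subspace has relative entropy at most $2nr\,y(B)^2$ with
respect to the uniform law.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximally entangled inputs give $n$ copies of
$\eta_B=\frac1{2r}\bigoplus_s(I+sB^T)$. This state has dimension $p=2r$, and
$\|\eta_B\|\le2/p$.

\emph{An unbiased estimate of $B^\circ$.} We use the estimator of~\cite{pstw}, based
on~\cite{hayashi,gps}; an operator-norm analysis of the same kind appears
in~\cite{mele}. Apply (R1), and regard the purification as a $p\times p$ matrix
$\psi$ with $\psi\psi^\dagger=\eta_B$. The covariant measurement on the symmetric
subspace returns a unit vector $u$ with density proportional to
$|\langle u,\psi\rangle|^{2n}$. Up to a phase,
\[
u=\sqrt{1-\beta}\,\psi+\sqrt\beta\,w,\qquad\beta\sim\mathrm{Beta}(p^2-1,n+1),
\]
where $w$ is independent of $\beta$ and uniform on the unit sphere of $\psi^\perp$.
It follows that $\hat\eta=\bigl((n+p^2)uu^\dagger-pI\bigr)/n$ has mean $\eta_B$. Also
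$\|\hat\eta\|\le2$ always.

Outside an event of probability $Ce^{-cp}$ we have $\beta\le4p^2/n$ and
$\|w\|\le C/\sqrt p$. The first bound is Chernoff's inequality for an order
statistic of uniform variables. For the second, write $w=g/\|g\|_2$ with
$g=G-\langle\psi,G\rangle\psi$ and $G$ a standard complex Gaussian matrix, and use
the standard tail bounds that give $\|G\|\le C\sqrt p$,
$|\langle\psi,G\rangle|\le\sqrt p$ and $\|g\|_2\ge p/2$. Then
$\|u-\psi\|\le C\sqrt{p/n}$. Since $\|\psi\|\le\sqrt{2/p}$ and $n\ge p^2$, this gives
$\|\hat\eta-\eta_B\|\le C/\sqrt n$.

Let $\hat B$ be the traceless part of $r(\hat\eta_{++}-\hat\eta_{--})^T$, formed from
the two diagonal blocks. Then $\E\hat B=B^\circ$ and $\|\hat B\|\le8r$. Outside the
exceptional event, $\|\hat B\|\le r/(\gamma\sqrt n)$ for a suitable absolute
$\gamma$.

\emph{Rounding to a subspace.} Put $H=\gamma\sqrt n\,\hat B/r$ if this is a
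contraction, and $H=0$ otherwise. The spectrum of $H$ lies in the polytope
$\{h\in[-1,1]^r:\sum h_i=0\}$, whose vertices are the balanced sign vectors. We can
therefore draw a projector $P$ of rank $r/2$ with $\E[2P-I\mid H]=H$. Since
$\mu(B')-\mu(B)=\Tr\bigl((2P-I)B^\circ\bigr)/r$, part 1 follows.

Finally, run the whole procedure in a fresh Haar-random basis. This preserves
part~1, and it makes the subspace uniform when the detector is $\mu I$, with
$\mu=\mu(B)$. By data processing, the relative entropy in part 2 is at most $n$ times
that of the commuting states $\eta_B$ and $\eta_{\mu I}$. The latter is at most
\[
\Tr\bigl(\eta_B^2\eta_{\mu I}^{-1}\bigr)-1
=\frac{\|B^\circ\|_2^2}{r(1-\mu^2)}\le2r\,y(B)^2,
\]
because $|\mu|\le1/2$.
\end{proof}

The next lemma shows that such a selection hardly changes $y$.

\begin{lemma}\label{lem:conc}
Let $B'$ be the compression of a Hermitian $B$ on $\C^r$ to a random subspace of
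dimension $q\ge2$, whose law has relative entropy $\kappa$ with respect to the
uniform law. Then
\[
\E\bigl(\mu(B')-\mu(B)\bigr)^2\le C(1+\kappa)\frac{r\,y(B)^2}{q^2},\qquad
\E\bigl(y(B')-y(B)\bigr)^2\le C(1+\kappa)\frac{\|B\|^2}{rq^2}.
\]
\end{lemma}

\begin{proof}
Write the subspace as $U\C^q$. As functions of $U$, the quantities $\mu(B')$ and
$y(B')$ have Lipschitz constants at most $2\|B^\circ\|_2/q$ and
$2\|B\|/\sqrt{q^2-1}$. For an $L$-Lipschitz $f$ with Haar mean $\bar f$, (R3) gives
$\E_{\rm Haar}\exp\bigl(cr(f-\bar f)^2/L^2\bigr)\le2$. The Gibbs variational
inequality turns this into $\E(f-\bar f)^2\le C(1+\kappa)L^2/r$ under the given law.

It remains to identify the means. The Haar mean of $\mu(B')$ is $\mu(B)$. The
operator $(B')^\circ$ is the orthogonal projection of $U^\dagger B^\circ U$ onto a
subspace of dimension $q^2-1$ in the irreducible representation on traceless
matrices. So the Haar mean of $y(B')^2$ is $y(B)^2$. Consequently the Haar mean of
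$y(B')$ is within one Haar standard deviation of $y(B)$, and this difference is
absorbed in the bound.
\end{proof}

\begin{proposition}\label{prop:zoom}
For $0<\eps<1$ and $d\ge d_0(\eps)$, an adaptive protocol with
$Cd/(\eps\sqrt{\log d})$ shots estimates $\theta=\Tr Z^2/d$ within $\eps$, with
probability at least $2/3$, for every binary detector $Z$.
\end{proposition}

\begin{proof}
Measuring an extra input qubit and using the result to flip the outcome implements
$Z\oplus(-Z)$. This doubles $d$ and preserves $\theta$, so we may assume $\Tr Z=0$.
Set
\[
\ell=\lfloor\tfrac18\log_2d\rfloor,\qquad r_k=2^{3\ell-k}\quad(0\le k\le\ell),\qquad
n=\Bigl\lceil\frac{8d}{\gamma\eps\,\ell^{3/2}}\Bigr\rceil .
\]
For large $d$ we have $4r_0^2\le n\le d\le nr_\ell$. All $o(1)$ terms below refer to
$d\to\infty$ at fixed $\eps$, uniformly in $Z$.

\emph{The protocol.} Choose a uniform subspace of dimension $r_0$, and halve it
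$\ell$ times by Lemma~\ref{lem:stage}. Let $B_0,\dots,B_\ell$ be the successive
compressions, with $\mu_k=\mu(B_k)$ and $y_k=y(B_k)$. Estimate each of $\mu_0$ and
$\mu_\ell$ by the mean outcome of $\ell n$ shots on the maximally mixed state of the
corresponding subspace. Output
\[
\hat\theta=\frac{d}{\gamma\ell\sqrt n}\,(\hat\mu_\ell-\hat\mu_0).
\]
The number of shots is $3\ell n\le Cd/(\eps\sqrt{\log d})$.

\emph{The first subspace.} For a unit $x\in\C^{r_0}$, the function
$\bra xU^\dagger ZU\ket x$ of $U\in U(d)$ is $2$-Lipschitz with mean zero. Apply (R3)
and a union bound over a $\frac14$-net of size $9^{2r_0}$. With probability
$1-o(1)$, we get $\|B_0\|\le b:=C\sqrt{r_0/d}$. Lemma~\ref{lem:conc} with $\kappa=0$
gives $d\,\E(y_0-y(Z))^2\le C/r_0^2$, and $y(Z)^2=\theta d/(d^2-1)$. So
$dy_0^2=\theta+o(1)$ with probability $1-o(1)$. Condition on a first subspace with
both properties. Then $\|B_k\|\le b\le r_\ell/\sqrt n$ for all $k$, so
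Lemma~\ref{lem:stage} applies at every stage.

\emph{The halvings.} Let $T$ be the first $k$ with $dy_k^2>4$, or $T=\ell$ if there
is none. For $k<T$, Lemma~\ref{lem:stage} gives $1+\kappa\le9nr_k/d$. Write $\E_k$
for expectation given the first $k$ stages. By Lemma~\ref{lem:conc},
\[
\E_k(\mu_{k+1}-\mu_k)^2\le\frac{Cn}{d^2},\qquad
d\,\E_k(y_{k+1}-y_k)^2\le\frac{Cnb^2}{r_k^2}\le\frac{Cr_0}{r_\ell^2}=C2^{-\ell}.
\]
The second bound gives
$\E\sum_{k<T}\sqrt d\,|y_{k+1}-y_k|\le C\ell2^{-\ell/2}=o(1)$. Hence, with
probability $1-o(1)$, we have $dy_k^2=\theta+o(1)$ uniformly for $k\le T$, which
forces $T=\ell$.

On this event, Lemma~\ref{lem:stage}(1) and $r_\ell\ge d^{1/4}/4$ give
\[
\sum_{k<T}\E_k(\mu_{k+1}-\mu_k)=\frac{\gamma\ell\sqrt n}{d}\bigl(\theta+o(1)\bigr).
\]
The difference between $\mu_T-\mu_0$ and this sum is a stopped martingale of
variance at most $C\ell n/d^2$. After multiplication by $d/(\gamma\ell\sqrt n)$, that
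variance is $O(1/\ell)$. Therefore
\[
\frac d{\gamma\ell\sqrt n}(\mu_\ell-\mu_0)=\theta+o(1)
\]
with probability $1-o(1)$.

\emph{The final shots.} Given the subspaces, these add to $\hat\theta$ a centred
error of variance at most $2d^2/(\gamma^2\ell^3n^2)\le\eps^2/32$. It exceeds $\eps/2$
with probability at most $1/8$.
\end{proof}

\begin{corollary}\label{cor:m}
For fixed $\eps$, the sharpness of any POVM can be estimated within $\eps$ from
$O(d/\sqrt{\log d})$ outcomes, uniformly in $m$.
\end{corollary}

\begin{proof}
Draw independent uniform signs $\xi_k$, and report $\xi_k$ when the outcome is $k$.
This is the binary detector $Z_\xi=\sum_k\xi_kM_k$. The quantity $\Tr Z_\xi^2/d$ lies
in $[0,1]$ and has mean $\Sh_{I/d}(M)$. Average it over $O(\eps^{-2})$ draws of
$\xi$, estimating each value within $\eps/2$ by the median of $O(\log(2/\eps))$ runs
of Proposition~\ref{prop:zoom}.
\end{proof}

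\section{Examples}\label{sec:examples}

\paragraph{Example 1: a measure-and-prepare detector.} Take
$A=\frac12(I+0.6\,\sigma_z)$ and $\rho=\frac12(I+0.7\,\sigma_x+0.2\,\sigma_z)$, as
in~\cite{otero}, so that $\Ind_\rho=0.64$. If the device resets the qubit to $\ket0$,
re-measurement converges to the wrong value $0.928$. The estimator of
Proposition~\ref{prop:est} has mean $0.64$ for this and every other instrument with
these effects. Its variance is at most $24.48/N+128/\bigl(N(N-1)\bigr)$.

\paragraph{Example 2: the two extremes.} For even $d$, a random projector of rank
$d/2$ has $\Ind_\rho=0$, and the effect $I/2$ has $\Ind_\rho=1$. A constant number of
Lüders re-measurements tells them apart. From outcomes alone,
Proposition~\ref{prop:urn} with $D=d$ shows that success probability $2/3$ requires
more than $d/4$ parallel shots, or at least $d/\sqrt{171\log d}$ adaptive shots. Both
orders are attained.

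\paragraph{Example 3: certifying a depolarizing channel.} A channel from $\C^d$ to a
qubit defines three binary detectors $Z_x,Z_y,Z_z$, by a Pauli measurement of its
output. Its Choi state differs from that of the completely depolarizing channel by
$\frac1{2d}\sum_jZ_j^T\otimes\sigma_j$, whose trace norm is at most
$\sum_j(\Tr Z_j^2/d)^{1/2}$. By Proposition~\ref{prop:zoom} and Example~2, testing at
a small fixed Choi trace distance takes $\Theta(d/\sqrt{\log d})$ uses, whereas
copies of the Choi state require $\Omega(d)$. So for this channel an optimal test
must do more than prepare Choi states; compare the question in~\cite[§1.3]{rosenthal}.

\section{Discussion}\label{sec:discussion}

\paragraph{Dependence on the instrument.} Our protocols never use the
post-measurement state, so they are valid for every instrument. Conversely, a
protocol that is valid for every instrument must handle one that outputs a fixed
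state, and the lower bounds then apply. Theorem~\ref{thm:main} therefore gives the
price of making no assumption on the instrument. At small fixed error and for a pure
state, it is a factor $\Theta(d)$ over Lüders re-measurement. Binary tomography, which
needs $\Theta(d^2)$ shots at fixed error~\cite{mele}, costs another factor of order
$d$.

\paragraph{Limitations.} We assume ideal preparations and collective measurements,
and we count shots rather than gates. Proposition~\ref{prop:zoom} is asymptotic in
$d$, and its constants are not optimized, so we claim no practical gain from it. All
results are analytical; no simulations were run. The joint dependence on $d$ and
$\eps$ is fully determined for parallel protocols only. For adaptive protocols and
pure states, our bounds leave it between $d/\eps$ and $d/\eps^2$.

\section{Conclusions}\label{sec:conclusions}

Instrument indeterminacy can be estimated without knowing the state, the effects or
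the instrument. In parallel, this takes $\Theta(d/\eps+d\Tr\rho^2/\eps^2)$ shots. At
small fixed error, adaptivity saves only a constant factor for pure states, and it
saves a factor of order $\sqrt{\log d}$ for the maximally mixed state. In particular,
the sharpness of a destructive measurement has query complexity
$\Theta(d/\sqrt{\log d})$.

It remains open how the adaptive cost interpolates between these two cases as the
spectrum of $\rho$ varies, and how it depends on $\eps$ when $\eps$ decreases with
$d$.

\begin{thebibliography}{99}\small
\bibitem{massar} S. Massar, Uncertainty relations for positive-operator-valued
measures, Phys. Rev. A 76, 042114 (2007).
\bibitem{otero} F. A. Otero, Instrument indeterminacy: separating uncertainty in POVM
effects and its neutrosophic reading, arXiv:2611.23566.
\bibitem{liu} Z. Liu, Q. Ye, Z. Cai and J. Eisert, Exponential speedup in measurement
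property learning with post-measurement states, arXiv:2602.22126.
\bibitem{mele} A. A. Mele and L. Bittel, Optimal learning of quantum channels in
diamond distance, arXiv:2512.10214.
\bibitem{bow} C. B\u{a}descu, R. O'Donnell and J. Wright, Quantum state
certification, STOC 2019.
\bibitem{rosenthal} G. Rosenthal, H. Aaronson, S. Subramanian, A. Datta and T. Gur,
Quantum channel testing in average-case distance, arXiv:2409.12566.
\bibitem{ghosh} H. Ghosh, A. Jackson and A. Datta, Lower bounds for testing the
completely depolarizing channel, arXiv:2611.20366.
\bibitem{twz} E. Tang, J. Wright and M. Zhandry, Conjugate queries can help,
arXiv:2510.07622.
\bibitem{pstw} A. Pelecanos, J. Spilecki, E. Tang and J. Wright, Mixed state
tomography reduces to pure state tomography, arXiv:2511.15806.
\bibitem{jucys} A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric
group ring, Rep. Math. Phys. 5, 107 (1974).
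\bibitem{meckes} E. Meckes and M. Meckes, Spectral measures of powers of random
matrices, Electron. Commun. Probab. 18, no. 78 (2013).
\bibitem{collins} B. Collins and P. \'Sniady, Integration with respect to the Haar
measure on unitary, orthogonal and symplectic group, Commun. Math. Phys. 264, 773
(2006).
\bibitem{brandao} F. G. S. L. Brand\~ao and A. W. Harrow, Quantum de Finetti theorems
under local measurements with applications, STOC 2013.
\bibitem{fujiwara} A. Fujiwara and H. Imai, A fibre bundle over manifolds of quantum
channels and its application to quantum statistics, J. Phys. A 41, 255304 (2008).
\bibitem{hayashi} M. Hayashi, Asymptotic estimation theory for a finite-dimensional
pure state model, J. Phys. A 31, 4633 (1998).
\bibitem{gps} D. Grier, H. Pashayan and L. Schaeffer, Sample-optimal classical
shadows for pure states, Quantum 8, 1373 (2024).
\end{thebibliography}

\end{document}
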